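\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\hole}{\plug{\cdot}}
\newcommand{\cut}[2]{[#1{\rightarrow}#2]}
\newcommand{\sub}[3]{[#1{\triangleright}#2,#3]}
\newcommand{\der}[2]{[#1{?}#2]}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\dv}{\mathsf{dv}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\cuts}{\mathsf{cuts}}
\newcommand{\tog}{\rightarrow_{\mathsf G}}
\newcommand{\nw}{\neg\mathsf w}

\title{A Short Proof of Linear Overhead\\ for IMELL Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
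Accattoli and Sacerdoti Coen proved that the good strategy for cut elimination in Intuitionistic Multiplicative Exponential Linear Logic (IMELL) can be implemented in time linear in both the size of the input and the number of non-erasing steps. Their proof combines an abstract machine, a garbage collection phase, and the diamond property of the strategy.

We obtain the same theorem from a recursive evaluator with three clauses. A replacement lemma shows that every good step preserves the output of the evaluator, and that every non-erasing one lowers its counter by exactly one. The proof needs no machine states, no garbage collection, and no form of confluence.

\medskip\noindent\textbf{Keywords:} linear logic, cut elimination, cost models.
\end{abstract}

\section{Introduction}

Counting rewriting steps is the natural way of measuring the time taken by a $\lambda$-term or by a proof. Since one step may duplicate a large sub-term, the count has to be justified by an implementation. Accattoli and Dal Lago did this for leftmost $\beta$-reduction \cite{AD16}, and Accattoli for IMELL \cite{Acc23}.

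\subparagraph{The Problem.} Accattoli represents IMELL proofs as terms of the untyped \emph{exponential substitution calculus} (ESC), and shows that a non-deterministic strategy, the \emph{good strategy}, can be simulated on random access machines (RAMs) with polynomial overhead. The main result of Accattoli and Sacerdoti Coen \cite{ASC24} makes the overhead bi-linear: if the good strategy takes $t$ to a cut-free term $s$ using $k$ non-erasing steps, then $s$ can be computed from $t$ in time $O(|t|\cdot(k+1))$.

\subparagraph{The Known Proof.} To our knowledge, theirs is the only proof of this bound. It introduces SESAME, a machine with twelve transitions acting on a pool of jobs and a context with named holes. Four invariants, checked on every transition, show that runs read back to good sequences. A second phase removes the remaining cuts, and is also simulated by good steps. This yields \emph{one} good sequence. To compare it with the given one, the proof imports from \cite{Acc23} the diamond property of the strategy, strengthened so as to preserve the kinds of steps.

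\subparagraph{This Paper.} We reverse the direction of the argument. We define a recursive evaluator that returns a term and a counter, and we study how an \emph{arbitrary} good step on the input affects the output. This removes three parts of the known proof.
\begin{itemize}
\item \emph{No read-back}: intermediate stages of the computation are never turned into terms. Pools, multi-contexts, approximants, and their invariants disappear, except for the usual convention on bound names.
\item \emph{No diamond}: we follow the given sequence, so there are no two sequences to compare.
\item \emph{No garbage collection}: cuts are put in an environment and never enter the output. They are never unlinked from a term either, so no back pointers are needed.
\end{itemize}
Besides definitions, the proof takes from the literature only the fact that reduction preserves the linearity discipline on variables. We prove the complexity theorem with a different algorithm, and make no claim about SESAME itself.

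\subparagraph{Architecture of the Result.} Sections~\ref{s:esc} and~\ref{s:good} recall the calculus and the strategy, and Section~\ref{s:ev} defines the evaluator. The idea of the analysis in Section~\ref{s:analysis} is that \emph{a terminating evaluation visits the hole of a good context exactly once}. A good step thus performs in advance a piece of work that the evaluator would have done once anyway. Lemma~\ref{l:repl} is the formal version of this idea. The time bound then follows by counting recursive calls. As in \cite{ASC24}, tensors are treated in an appendix.

\subparagraph{Related Work.} The cost analysis is not new: the sub-term invariant and the counting argument are those of \cite{ASC24}, adapted to recursive calls. Our firing clause consists of the principal transitions of SESAME, except that multiplicative values are copied and kept just like exponential ones. Global environments with renaming at copy time appear in Launchbury's natural semantics \cite{Lau93} and in the machines of Accattoli, Barenbaum, and Mazza \cite{ABM14}. The linear-time copy is the one used by Accattoli and Barras \cite{AB17}.

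Proving a normalizer correct because it is invariant under reduction and fixes normal forms is the scheme of normalization by evaluation \cite{BS91}. Adding a counter that drops by one at each step follows the quantitative subject reduction and expansion arguments for relational semantics and multi types \cite{dC18,CPT11,AGK18}. Evaluators annotated with costs are used by Blelloch and Greiner \cite{BG95}, and Biernacka, Charatonik, and Drab derive efficient strong machines from evaluators \cite{BCD22}. Our contribution is the replacement lemma, which makes these methods apply to the good strategy.

\section{The Exponential Substitution Calculus}\label{s:esc}

We use the calculus of \cite{ASC24}, with a notation that groups its rules.

\subparagraph{Values and Terms.} A variable $x,y,z$ is either \emph{multiplicative} ($m,m'$) or \emph{exponential} ($e,e'$). The grammars are:
\[
\begin{array}{lrcl}
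\textsc{Values} & v,w &::=& x \mid \lambda x.t \mid {!t}\\
\textsc{Eliminators} & p &::=& \sub mvx \mid \der ex\\
\textsc{Terms} & t,s,u &::=& v \mid \cut vx t \mid p\,t
\end{array}
\]
The values $m$ and $\lambda x.t$ are of multiplicative \emph{kind}, and $e$ and $!t$ are of exponential kind. The \emph{head} of the subtraction $\sub mvx$ is $m$, and that of the dereliction $\der ex$ is $e$. Abstractions, eliminators, and \emph{cuts} $\cut vx$ bind $x$ in the term that follows them. The size $|t|$ is the number of constructors of $t$, where heads and binders are part of their constructor. Terms are taken up to $\alpha$-equivalence. We follow the \emph{naming convention} that bound variables are pairwise distinct, and distinct from the free ones.

As in \cite{ASC24}, reduction is considered on \emph{proper} terms, in which multiplicative variables are linear and are not free in sub-terms $!t$. Reducts of proper terms are proper \cite{Acc23}. We only use that, in a proper term, the variable of a cut $\cut vm$ is used exactly once.

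\subparagraph{Contexts.} A \emph{context} $C,D$ is a term with a hole $\hole$ in place of one sub-term. Plugging $C\plug u$ is literal replacement and may capture variables; a hole that stands where the grammar requires a value is only filled with values. \emph{Left contexts} are given by $L::=\hole\mid\cut vx L\mid p\,L$. Each term has a unique decomposition $L\plug v$.

\subparagraph{Interactions.} An \emph{occurrence} of $z$ is a term $o$ of the form $z$, or $p\,u$ with $p$ of head $z$. Its \emph{interaction} $o\bullet w$ with a value $w$ of the same kind as $z$ is defined as follows, after giving fresh names to the bound variables of $w$:
\[
\begin{array}{rcl}
z\bullet w &:=& w\\
(\sub mvx u)\bullet m' &:=& \sub{m'}vx u\\
(\der ex u)\bullet e' &:=& \der{e'}x u\\
(\sub mvx u)\bullet \lambda y.L\plug{v'} &:=& \cut vy L\plug{\cut{v'}x u}\\
(\der ex u)\bullet {!L\plug{v'}} &:=& L\plug{\cut{v'}x u}
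\end{array}
\]
It is undefined in all other cases.

\begin{lemma}[Shape of interactions]\label{l:shape}
Whether $o\bullet w$ is defined depends only on the root constructors of $o$ and $w$. When it is defined:
\begin{enumerate}
\item \emph{Uniformity}: if $o=p\,u$ then $o\bullet w=L_{p,w}\plug u$, where the left context $L_{p,w}$ does not depend on $u$, and each variable that it binds at its hole is fresh or bound by $p$.
\item \emph{No new values}: each sub-term of $o\bullet w$ that is a value is a sub-term of $o$ or of the renamed $w$.
\item \emph{Size}: $|o\bullet w|\le|o|+|w|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Definedness and Point 1 are read off the table. For Point 2, every other sub-term starts with a cut or an eliminator. For Point 3, the first three lines give size $|w|$ or $|o|$, and the last two remove the roots of $o$ and $w$ and add at most two cuts.
\end{proof}

\subparagraph{Cut Elimination Rules.} In the first two rules below, $o$ is an occurrence of the variable of the displayed cut, and $o\bullet w$ is defined.
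\[
\begin{array}{lrcl}
\textsc{Exponential} & C\plug{\cut we D\plug o} &\to& C\plug{\cut we D\plug{o\bullet w}}\\
\textsc{Multiplicative} & C\plug{\cut wm D\plug o} &\to& C\plug{D\plug{o\bullet w}}\\
\textsc{Erasing} & C\plug{\cut we u} &\to& C\plug u\quad\text{if $w$ is exponential and $e\notin\fv(u)$}
\end{array}
\]
With the names of \cite{ASC24}, the first line is $\mathsf{axe}_1$, $\mathsf{axe}_2$, and $!$; the second is $\mathsf{axm}_1$, $\mathsf{axm}_2$, and $\multimap$; the third is $\mathsf w$. The \emph{position} of an erasing step is $C$. The position of a non-erasing step is the whole context surrounding $o$. We write $|d|_{\nw}$ for the number of non-erasing steps of a sequence $d$.

\section{The Good Strategy}\label{s:good}

\subparagraph{Dominating Variables.} The strategy avoids positions that are inside the value of a cut, or that interactions might move there. The second danger is tracked by the set $\dv(C)$ of \emph{dominating variables}. In the last clause, $p$ has head $z$ and binds $x$.
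\[
\begin{array}{c}
\dv(\hole):=\emptyset\qquad\qquad
\dv(!C)=\dv(\cut Cx t):=\dv(C)\\[3pt]
\dv(\lambda x.C)=\dv(\cut vx C):=\dv(C)\setminus\{x\}\qquad\quad
\dv(\sub mCx t):=\dv(C)\cup\{m\}\\[3pt]
\dv(p\,C):=\begin{cases}(\dv(C)\setminus\{x\})\cup\{z\}&\text{if }x\in\dv(C),\\ \dv(C)&\text{otherwise.}\end{cases}
\end{array}
\]

\begin{definition}[Good contexts and steps, \cite{Acc23,ASC24}]
The \emph{good} contexts are the contexts generated by
\[
G::=\hole\mid\lambda x.G\mid{!G}\mid p\,G\mid\sub mGx t\mid\cut vx G\ \text{ with }x\notin\dv(G).
\]
We write $t\tog t'$ for a step whose position is good.
\end{definition}

\begin{lemma}[Outer parts of good contexts]\label{l:outer}
If $C\plug D$ is good then so is $C$.
\end{lemma}
\begin{proof}
Each clause of $\dv$ is monotone in the dominating variables of the sub-context, and $\dv(\hole)=\emptyset$. Hence $\dv(C')\subseteq\dv(C'\plug D)$ for all $C'$. The side conditions on the cuts of $C$ therefore follow from those of $C\plug D$.
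\end{proof}

\section{The Evaluator}\label{s:ev}

An \emph{environment} $E$ is a finite map from variables to values, seen as a set of bindings $x\mapsto v$. The evaluator takes $E$ and a term $t$, which need not be proper. It either diverges or returns a pair $(s,k)$ of a term and a natural number. We set $(s,k)+\delta:=(s,k+\delta)$. The naming convention extends to calls: the bound variables of $t$ are neither in $\dom(E)$ nor free in the values of $E$.

\begin{definition}[Evaluator]
The call $\ev_E(t)$ is computed by the first clause that applies.
\begin{itemize}
\item \emph{Store}: if $t=\cut vx u$, return $\ev_{E\cup\{x\mapsto v\}}(u)$.
\item \emph{Fire}: if $t$ is an occurrence of $z\in\dom(E)$ and $t\bullet E(z)$ is defined, return $\ev_E(t\bullet E(z))+1$.
\item \emph{Keep}: write $t=c(t_1,\dots,t_r)$, where $c$ is the root constructor and the $t_i$ are the immediate sub-terms ($0\le r\le2$). Compute $(s_i,k_i):=\ev_E(t_i)$ and return $(c(s_1,\dots,s_r),\sum_i k_i)$.
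\end{itemize}
\end{definition}

A value can only fire to a value or keep its root, so it evaluates to a value, and \emph{Keep} builds well-formed subtractions. Recursive calls respect the naming convention because interactions use fresh names. Up to $\alpha$-equivalence, the choice of these names does not matter, and when comparing two computations we make the same choices in both. An equation between two calls means that both sides diverge or both give the same pair.

\subparagraph{Example.} On $\cut{!\lambda m.m}e\der e{m'}m'$, the evaluator stores the cut and fires, reaching $\cut{\lambda m''.m''}{m'}m'$. It stores and fires again, and then keeps a copy of the identity. The result is $(\lambda m.m,2)$. The good strategy reaches $\lambda m.m$ with two non-erasing steps and an erasing one.

\subparagraph{The Role of Goodness.} The context $\cut{!\hole}e u$ is not good. Its hole is never evaluated if $u=m$, and it is evaluated twice if $u=\sub me{e'}e$. In $\cut{\lambda e.u}{m'}\sub{m'}{!\hole}x x$, firing moves the hole into such a cut. This second context is excluded by the condition on dominating variables.

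\section{Analysis of the Evaluator}\label{s:analysis}

\subsection{Correctness}

We first observe that the evaluator ignores unused cuts, of either kind.

\begin{lemma}[Unused cuts]\label{l:unused}
If $x\notin\fv(u)$ then $\ev_E(\cut vx u)=\ev_E(u)$.
\end{lemma}
\begin{proof}
The left side is $\ev_{E\cup\{x\mapsto v\}}(u)$. By hypothesis and by the naming convention, $x$ is free neither in the term of this call nor in its stored values. All three clauses preserve this property. The binding of $x$ is thus never consulted, and the computations with and without it apply the same clauses to the same terms.
\end{proof}

The key lemma lifts equations through good contexts. Let $\cuts(G)$ be the set of bindings $x\mapsto v$ for the cuts $\cut vx$ of $G$ that have the hole in their scope.

\begin{lemma}[Replacement]\label{l:repl}
Let $G$ be good, $\dv(G)\cap\dom(E)=\emptyset$, and $\delta\in\{0,1\}$. Suppose that
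\[
\ev_{E'}(u)=\ev_{E'}(u')+\delta\quad\text{for every environment }E'\supseteq E\cup\cuts(G).\tag{$*$}
\]
Then $\ev_E(G\plug u)=\ev_E(G\plug{u'})+\delta$.
\end{lemma}
\begin{proof}
If both sides diverge there is nothing to prove. Otherwise, we use induction on the number of calls made by a terminating side, for all $G$ and $E$ at once. Note that $(*)$ remains true when $E\cup\cuts(G)$ grows.

If $G=\hole$, take $E':=E$. If not, $G\plug u$ and $G\plug{u'}$ have the same root constructor, so the same clause applies to both (Lemma~\ref{l:shape}). Cases of the clause:
\begin{itemize}
\item \emph{Store}. Then $G=\cut vx G'$ with $G'$ good and $x\notin\dv(G')$. The two sides continue with $G'\plug u$ and $G'\plug{u'}$ in $E_1:=E\cup\{x\mapsto v\}$. The set $\dv(G')=\dv(G)$ avoids both $x$ and $\dom(E)$, and $E_1\cup\cuts(G')=E\cup\cuts(G)$. The induction hypothesis for $G'$ and $E_1$ concludes.

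\item \emph{Fire}. The root is an eliminator whose head $z$ is in $\dom(E)$, so $z\notin\dv(G)$. By the definition of $\dv$, this excludes $G=\sub z{G'}x t$. Hence $G=p\,G'$ with $G'$ good. Since $z\notin\dv(p\,G')$, no variable bound by $p$ is in $\dv(G')$, and $\dv(G')=\dv(G)$.

By Lemma~\ref{l:shape}.1, both sides add $1$ and continue in $E$ with $G''\plug u$ and $G''\plug{u'}$, where $G'':=L_{p,E(z)}\plug{G'}$. The variables that $L_{p,E(z)}$ binds at its hole are fresh or bound by $p$, so none is in $\dv(G')$. Adding its constructors around $G'$ one at a time therefore preserves goodness and leaves $\dv$ unchanged. Thus $G''$ is good, $\dv(G'')=\dv(G)$, and $\cuts(G'')\supseteq\cuts(G)$. The induction hypothesis for $G''$ and $E$ concludes.

\item \emph{Keep}. The root is not a cut. The immediate sub-context $G'$ of $G$ is good, and $\cuts(G')=\cuts(G)$. A variable of $\dv(G')$ is in $\dv(G)$ or is bound by the root, and in neither case is it in $\dom(E)$. The induction hypothesis gives $\ev_E(G'\plug u)=\ev_E(G'\plug{u'})+\delta$. The other recursive call, if any, is the same on both sides. So the two sides build the same term, and their counters differ by $\delta$.\qedhere
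\end{itemize}
\end{proof}

\begin{proposition}[Quantitative invariance]\label{p:inv}
Let $t\tog t'$. Then $\ev_\emptyset(t)=\ev_\emptyset(t')+\delta$, where $\delta=0$ if the step is erasing and $\delta=1$ otherwise.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{l:repl} with $E=\emptyset$. Together with Lemma~\ref{l:unused}, it gives
\[
\ev_\emptyset(C\plug{\cut wx u})=\ev_\emptyset(C\plug u)\qquad\text{if $C$ is good and $x\notin\fv(u)$.}\tag{1}
\]
This settles erasing steps. For a non-erasing step, $t=G\plug o$, where $G=C\plug{\cut wz D}$ is good and $o$ is an occurrence of $z$. Every $E'\supseteq\cuts(G)$ maps $z$ to $w$, so $\ev_{E'}(o)=\ev_{E'}(o\bullet w)+1$ by \emph{Fire}. Hence
\[
\ev_\emptyset(t)=\ev_\emptyset(C\plug{\cut wz D\plug{o\bullet w}})+1.
\]
If $z$ is exponential, the term on the right is $t'$. If $z$ is multiplicative, the interaction has consumed its only use, so $z\notin\fv(D\plug{o\bullet w})$. Since $C$ is good by Lemma~\ref{l:outer}, equation (1) allows us to remove the cut, obtaining $t'$.
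\end{proof}

\begin{theorem}[The evaluator implements the good strategy]\label{t:impl}
\leavevmode
\begin{enumerate}
\item \emph{Normalization}: if $d:t\tog^* s$ with $s$ cut-free, then $\ev_\emptyset(t)=(s,|d|_{\nw})$.
\item \emph{Divergence}: if there is an infinite good sequence from $t$, then $\ev_\emptyset(t)$ diverges.
\end{enumerate}
\end{theorem}
\begin{proof}
1. On a cut-free term the environment stays empty and only \emph{Keep} applies, so $\ev_\emptyset(s)=(s,0)$. Now apply Proposition~\ref{p:inv} backwards along $d$.

2. Erasing steps decrease the size, so the sequence has infinitely many non-erasing steps. If $\ev_\emptyset(t)$ returned $(s,k)$, Proposition~\ref{p:inv} would allow at most $k$ of them.
\end{proof}

In particular, all good sequences from $t$ to a cut-free term have the same result and the same number of non-erasing steps. In \cite{ASC24}, this is derived from the diamond property.

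\subsection{Complexity Analysis}

\subparagraph{Sub-Term Property.} The evaluator never stores anything that it has computed as an output, which keeps stored values small.

\begin{lemma}[Sizes and calls]\label{l:count}
Let $\ev_\emptyset(t)=(s,k)$ and $n:=|t|$.
\begin{enumerate}
\item \emph{Sub-term property}: every value stored during the computation has size at most $n$.
\item \emph{Number of calls}: there are at most $n+k(n+1)$ calls, and exactly $k$ of them fire.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We claim that, in each call $\ev_E(u)$, all values that are sub-terms of $u$ or of a value of $E$ have size at most $n$. This holds for the first call. \emph{Store} and \emph{Keep} preserve it because they only select and move sub-terms, and \emph{Fire} preserves it by Lemma~\ref{l:shape}.2.

2. The counter is the number of firings by definition. We show by induction that a call $\ev_E(u)$ of this computation returning counter $h$ makes at most $|u|+h(n+1)$ calls, itself included. For \emph{Store} and \emph{Keep}, the arguments of the recursive calls have total size at most $|u|-1$, and their counters sum to $h$. For \emph{Fire}, the new argument has size at most $|u|+n$, by Point~1 and Lemma~\ref{l:shape}.3. The number of calls is then at most $1+(|u|+n)+(h-1)(n+1)=|u|+h(n+1)$.
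\end{proof}

\subparagraph{Cost of Single Calls.} We use the RAM conventions of \cite{ASC24}. Terms are syntax trees, each variable is a memory cell to which its binder and its uses point, and pointer operations take constant time. Recursion is implemented with a stack, at constant cost per call.

\begin{lemma}[Cost of single calls]\label{l:cost}
Leaving out their recursive calls, \emph{Store} and \emph{Keep} can be implemented in time $O(1)$, and \emph{Fire} with a stored value $w$ in time $O(|w|)$.
\end{lemma}
\begin{proof}
\emph{Store} writes a pointer to $v$ in the cell of $x$ before its recursive call, and clears it afterwards. At the start of every call, the cells therefore hold exactly the environment of that call, and the clause to apply is found in constant time. \emph{Keep} allocates one node.

\emph{Fire} first copies $w$ in one traversal. On entering the scope of a binder, it allocates a new cell and records its address in an auxiliary field of the old cell, to be cleared on leaving the scope. Each use of a variable, including as a head, is redirected if this field is set, and is left pointing to the same cell otherwise. Then \emph{Fire} builds the interaction, by walking down the left context in the copy, if any, and adding a constant number of nodes. The immediate sub-terms of the occurrence are attached by pointer, without being traversed.
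\end{proof}

\subparagraph{Summing Up.} We can now conclude with the main theorem of \cite{ASC24}. It holds for all proper terms, open or closed, typable or not.

\begin{theorem}[Good cut elimination with bi-linear overhead]\label{t:main}
If $d:t\tog^* s$ and $s$ is cut-free, then a RAM computes $s$ from $t$ in time $O\big(|t|\cdot(|d|_{\nw}+1)\big)$.
\end{theorem}
\begin{proof}
Let $n:=|t|$ and $k:=|d|_{\nw}$. By Theorem~\ref{t:impl}.1, $\ev_\emptyset(t)$ returns $(s,k)$. By Lemmas~\ref{l:count} and~\ref{l:cost}, it makes $k$ calls of cost $O(n)$ and at most $n+kn$ calls of cost $O(1)$.
\end{proof}

\appendix
\section{Adding Tensors}

Tensors add a multiplicative value $(t,s)$ and an eliminator $[m{\parr}x,y]$, which has head $m$ and binds $x$ and $y$. There are two new interactions:
\[
\begin{array}{rcl}
([m{\parr}x,y]u)\bullet m' &:=& [m'{\parr}x,y]u\\
([m{\parr}x,y]u)\bullet(L\plug v,L'\plug{v'}) &:=& L\plug{\cut vx L'\plug{\cut{v'}y u}}
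\end{array}
\]
Good contexts now include $(G,t)$, $(t,G)$, and $p\,G$ for the new eliminator. We set $\dv((C,t))=\dv((t,C)):=\dv(C)$. The set $\dv([m{\parr}x,y]C)$ is $(\dv(C)\setminus\{x,y\})\cup\{m\}$ if $x$ or $y$ is in $\dv(C)$, and is $\dv(C)$ otherwise.

The definition of the evaluator is unchanged, and pairs fall under \emph{Keep}. Lemma~\ref{l:shape} holds for the new interactions: the first only changes a head, and the second removes two roots, adds two cuts, and builds no value. The new clauses of $\dv$ are monotone, which gives Lemma~\ref{l:outer}. The proofs of Section~\ref{s:analysis} then apply as written, except that \emph{Fire} walks down two left contexts in the copy of a pair, still in time $O(|w|)$. Theorems~\ref{t:impl} and~\ref{t:main} therefore hold with tensors.

\end{document}
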